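\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:} }

\title[Mean field equations on Lipschitz domains]{Asymptotic behavior of a mean field equation of order $n$ on Lipschitz domains, with sharp conditions on the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the unbounded sequences of solutions with bounded mass of the Dirichlet problem for
\[ (-\Delta)^{n/2}u=\rho\frac{Ve^u}{\int_\Om Ve^u\,dx}\]
in a bounded Lipschitz domain of $\R^n$, for every $n\ge2$, even or odd. The mass is quantized when the weights have modulus of continuity $o(t^{1/2})$. The bubbles are simple and stay away from the boundary when the weights are uniformly Lipschitz. Both exponents are sharp. In particular, a question of Brezis and Merle has a positive answer for weights bounded in $C^{0,\beta}$ with $\beta>1/2$, and a negative answer for $\beta=1/2$.
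\end{abstract}

\maketitle

\section{Introduction}
This paper is about the blow-up of solutions to the Dirichlet problem
\begin{equation}\label{eq}
(-\Delta)^{n/2}u=\rho\frac{Ve^u}{\int_\Om Ve^u\,dx}\ \mbox{ in }\Om,\qquad u\in H_0(\Om).
\end{equation}
Here $n\ge2$, $\rho>0$, $V\ge0$ and $V\not\equiv0$. The domain $\Om\subset\R^n$ is bounded and Lipschitz: near each boundary point it is, after a rotation, the region above a Lipschitz graph. The space $H_0(\Om)$ is the closure of $C_c^\infty(\Om)$ in $H^{n/2}(\R^n)$, and solutions are weak solutions. For even $n$ and smooth $\Om$, the boundary condition reads $u=\partial_\nu u=\dots=\partial_\nu^{n/2-1}u=0$. For odd $n$ the operator is nonlocal and $u$ vanishes outside $\Om$. We set
\[ \Lambda:=n!\,|S^n|,\qquad \gamma:=\frac{2n}{\Lambda},\qquad \Gamma(x):=\gamma\log\frac1{|x|}.\]
Then $\Gamma$ is a fundamental solution of $(-\Delta)^{n/2}$, and $\Lambda=8\pi$ for $n=2$, $\Lambda=64\pi^2$ for $n=4$. We write $G$ for the Green's function of $\Om$ and $R(x,y):=G(x,y)-\Gamma(x-y)$ for its regular part.

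For $n=2$, with a smooth domain and a smooth positive weight, an unbounded sequence of solutions $(u_k,\rho_k)$ with $\rho_k\le C$ has two classical properties (Nagasaki--Suzuki \cite{ns}, Brezis--Merle \cite{bm}, Li--Shafrir \cite{ls}, Li \cite{li}, Ma--Wei \cite{mw}):

\medskip(P1) ({\bf quantization}) $\rho_k\to m\Lambda$ for an integer $m\ge1$;

\smallskip(P2) ({\bf simple interior bubbles}) there are $m$ distinct points of $\Om$ such that $u_k\to\Lambda\sum_iG(\cdot,x_i)$.

\medskip\noindent In dimension four, Wei \cite{w} studied the Navier problem. Robert and Wei \cite{rw} proved (P1) and (P2) for \eqref{eq} with $n=4$, $V\equiv1$ and $\Om$ smooth, and located the points $x_i$. Martinazzi and Petrache \cite{mp} obtained (P1) and (P2) in all even dimensions, again for $V\equiv1$ and $\Om$ smooth. On the nonlocal side, DelaTorre, Hyder, Martinazzi and Sire \cite{dhms} treated an interval of $\R$, where symmetry leaves room for one bubble only.

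For rough weights, Brezis and Merle \cite{bm} asked the following question in the plane (see also \cite{b1}). Let $-\Delta u_k=V_ke^{u_k}$ with zero boundary values, $0\le V_k\to V$ in $C^0(\overline\Om)$ and $\int_\Om e^{u_k}\le C$. Is $(u_k)$ bounded in $L^\infty(\Om)$? On smooth domains the answer is yes for uniformly Lipschitz weights; see \cite{b1} and its references. Bahoura \cite{b2,b3} has results for H\"older exponents above $1/2$, under restrictions on the mass which limit the number of bubbles.

\medskip Our aim is to prove (P1) and (P2) in every dimension, on Lipschitz domains, with the optimal exponents for the weight. Given solutions $(u_k,\rho_k,V_k)$ of \eqref{eq}, we put $\lambda_k:=\rho_k/\int_\Om V_ke^{u_k}dx$ and assume that
\begin{equation}\label{hyp}
0\le V_k\le C,\qquad |V_k(x)-V_k(y)|\le\sigma(|x-y|),\qquad \lambda_k\int_\Om e^{u_k}dx\le C,
\end{equation}
where $\sigma$ is a fixed nondecreasing function. If $V_k\ge c>0$, the last condition just says that $\rho_k\le C$.

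\begin{theorem}\label{main}
Let $n\ge2$ and let $\Om\subset\R^n$ be a bounded Lipschitz domain. Let $(u_k,\rho_k,V_k)$ satisfy \eqref{eq} and \eqref{hyp}, with $\sigma(t)=o(t^{1/2})$ as $t\to0$. Suppose that $\sup_\Om u_k\to+\infty$. Then, along a subsequence:

\smallskip(a) $\lambda_k\to0$ and $\rho_k\to m\Lambda$ for an integer $m\ge1$.

\smallskip(b) If $\sigma(t)\le Ct$, there are a set $S=\{x_1,\dots,x_m\}$ of $m$ distinct points of $\Om$ and sequences $x_{k,i}\to x_i$ such that
\begin{equation}\label{sharp}
\Big|u_k(x)+n\log\Big(\lambda_k^{2/n}+\min_i|x-x_{k,i}|^2\Big)\Big|\le C\quad\mbox{for all }x\in\Om.
\end{equation}
Moreover $u_k\to\Lambda\sum_iG(\cdot,x_i)$ in $C^{n-1}_{loc}(\Om\setminus S)$, and uniformly on $\Om$ outside any neighborhood of $S$.

\smallskip(c) If in addition $V_k\to V$ in $C^1_{loc}(\Om)$, then $V(x_i)>0$ and
\begin{equation}\label{id}
\frac{\nabla V(x_i)}{\Lambda V(x_i)}+\nabla_xR(x_i,x_i)+\sum_{j\ne i}\nabla_xG(x_i,x_j)=0\qquad(1\le i\le m).
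\end{equation}
\end{theorem}

The case $n=4$, $V_k\equiv1$, $\Om$ smooth is Theorem 1.1 of \cite{rw}. To our knowledge, Theorem \ref{main} is new in three independent respects. It covers odd $n\ge3$. It covers Lipschitz domains for $n\ge3$, which is new already for $\Delta^2$ and $V_k\equiv1$. Finally, (a) holds for H\"older weights and any number of bubbles, which is new already in a disc.

The obstacle is the boundary. In \cite{rw,mp}, boundary bubbles are excluded by a Pohozaev identity whose center is shifted along the normal so that the integral over $\partial\Om$ cancels. This needs a local operator, and estimates on $n-1$ derivatives up to the boundary. We have neither. We keep the idea of Robert and Wei of playing a translation against a dilation, but apply it after magnifying the domain. A boundary bubble would give an equilibrium of finitely many poles above a Lipschitz graph. We rule this out by a one-sided variation of the energy, in which no boundary trace appears.

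\medskip Taking $\lambda_k=1$ in (a) shows that solutions of $(-\Delta)^{n/2}u_k=V_ke^{u_k}$ satisfying \eqref{hyp} with $\sigma(t)=o(t^{1/2})$ are uniformly bounded. Our second result shows that this fails for $\sigma(t)=Ct^{1/2}$, and that (b) is sharp as well.

\begin{theorem}\label{main2}
Let $n\ge2$, let $\Om=B$ be the unit ball and let $\xi_0\in\partial B$. For each $\beta\in[1/2,1)$ there are solutions $(u_k,\rho_k,V_k)$ of \eqref{eq} and points $\xi_k\to\xi_0$ such that $V_k\ge c>0$, $(V_k)$ is bounded in $C^{0,\beta}(\overline B)$, $u_k(\xi_k)\to+\infty$, and:

\smallskip(a) if $\beta=1/2$, then $\lambda_k$ equals any prescribed $\lambda>0$, and $\rho_k\to\Lambda+\lambda|B|$;

\smallskip(b) if $\beta>1/2$, then $\lambda_kV_ke^{u_k}\rightharpoonup\Lambda\delta_{\xi_0}$.
\end{theorem}

Thus every number greater than $\Lambda$ is a blow-up value for $C^{0,1/2}$ weights. A subsequence of $(V_k)$ converges uniformly, so the case $n=2$, $\lambda=1$ answers the question of Brezis and Merle in the negative.

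\medskip Geometrically, \eqref{eq} prescribes the $Q$-curvature of the metric $e^{2u/n}|dx|^2$ up to a constant factor, and $\Lambda/n$ is the total $Q$-curvature of the round sphere; see \cite{dr,hyder,lin,mp}. Section 2 contains the linear theory. Sections 3 and 4 contain the proofs of Theorems \ref{main} and \ref{main2}.

\medskip\noindent{\bf Notation:} The letters $C,c$ stand for positive constants independent of $k$, and $a\asymp b$ means $cb\le a\le Cb$. We write $d(x):=\operatorname{dist}(x,\R^n\setminus\Om)$ and $A:=(-\Delta)^{n/2}$. We pass to subsequences freely.

\section{Some preliminaries}
We need estimates on $G$, an obstruction of Pohozaev type, and the classification of bubbles. We begin with the function spaces.

Let $\cE$ be the space of real $w\in L^1_{loc}(\R^n)$ with $\nabla w\in\dot H^{n/2-1}(\R^n)$. Put $\|w\|:=\|\nabla w\|_{\dot H^{n/2-1}}$, with associated bilinear form $\langle\cdot,\cdot\rangle$. Thus $\|w\|^2=\int|\zeta|^n|\hat w|^2d\zeta$ for $w\in H^{n/2}$. This seminorm is invariant under translations and dilations, and it is an equivalent norm on $H_0(\Om)$. Modulo constants, $\cE$ is a Hilbert space in which $C_c^\infty(\R^n)$ is dense.

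By Sobolev's inequality, $\|\nabla w\|_{L^n}\le C\|w\|$. So the mean oscillation of $w$ on any ball is at most $C\|w\|$. If $w$ vanishes on a fixed proportion of $B_{2r}(z)$, the mean of $|w|$ on $B_{2^jr}(z)$ is therefore at most $C(1+j)\|w\|$ for $j\ge0$, and
\begin{equation}\label{poinc}
\int\omega_{z,r}|w|\le C\|w\|,\qquad \omega_{z,r}(x):=r^{-n}\Big(1+\frac{|x-z|}r\Big)^{-2n}.
\end{equation}
Since $\Om$ is Lipschitz, \eqref{poinc} holds for all $w\in H_0(\Om)$, $z\in\Om$ and $r=d(z)$.

Let $\cL:=L^1(\omega_{0,1}dx)$, which contains $\cE$. Away from the origin the kernel of $A$ is a multiple of $|x|^{-2n}$ (zero if $n$ is even). Hence $Ag$ is defined for $g\in\cL$ as the distribution $\psi\mapsto\int gA\psi$. For $w\in\cE$ and $\psi\in C_c^\infty$ we have $\int wA\psi=\langle w,\psi\rangle$.

Fix a radial $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Set $\ell:=\chi\Gamma$ and $\varphi:=A((1-\chi)\Gamma)$. Then $\varphi$ is smooth and radial, and
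\begin{equation}\label{ell}
A\ell=\delta_0-\varphi,\qquad \int\varphi=1,\qquad \nabla\ell=\nabla\Gamma-\nabla\Gamma*\varphi.
\end{equation}
The first identity and the form of the kernel give $|\nabla^j\varphi|\le C_j(1+|x|)^{-2n-j}$. The other two identities follow from the first by Fourier transform. The functions $\ell_r:=\ell(\cdot/r)$ and $\varphi_r:=r^{-n}\varphi(\cdot/r)$ also satisfy \eqref{ell}. If $g\in\cL$ and $Ag$ equals a measure $F$ in an open set $O$, testing with $\psi*\ell_r$ gives
\begin{equation}\label{local}
g=\ell_r*F+\varphi_r*g\quad\mbox{on }\{x:\overline{B_{r/2}(x)}\subset O\}.
\end{equation}
In particular $g$ is continuous in $O$ if $F\in L^2$, and smooth where $F$ is smooth.

For integer powers of the Laplacian, Mayboroda and Maz'ya \cite{mm} proved Green's function estimates in arbitrary domains. The estimates we need have a short proof that also covers odd $n$.

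\begin{lemma}\label{green}
There is a symmetric function $G$ such that, for $F\in L^2(\Om)$, the solution in $H_0(\Om)$ of $Au=F$ is $\cG[F](x):=\int_\Om G(x,y)F(y)\,dy$. For $x,y\in\Om$,
\begin{gather}
G(\cdot,y)=\ell_{d(y)}(\cdot-y)+h_y,\qquad h_y\in H_0(\Om),\quad\|h_y\|\le C,\label{g0}\\
\Big|G(x,y)-\gamma\log^+\frac{d(x)}{|x-y|}\Big|\le C,\label{g1}\\
|\nabla_x^jR(x,y)|\le C_j\,d(x)^{-j}\qquad(j\ge1).\label{g2}
\end{gather}
The functions $\nabla^j_xR$, $j\ge0$, are continuous on $\Om\times\Om$.
\end{lemma}

\begin{proof}
By \eqref{poinc} there is $h_y\in H_0(\Om)$ with $\|h_y\|\le C$ and $\langle h_y,w\rangle=\int\varphi_{d(y)}(\cdot-y)w$ for all $w\in H_0(\Om)$. It depends continuously on $y$. Define $G$ by \eqref{g0}, so that $AG(\cdot,y)=\delta_y$ in $\Om$. If $u\in H_0(\Om)$ solves $Au=F$, then \eqref{local} gives
\begin{equation}\label{rep}
u(y)=\int\ell_{d(y)}(\cdot-y)F+\langle h_y,u\rangle=\int_\Om G(x,y)F(x)\,dx.
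\end{equation}

Now fix $z\in\Om$ and let $r=d(z)$. If $\ell_{d(y)}(x-y)\ne0$, then $d(y)\le2d(x)\le2(r+|x-z|)$. Hence
\[ 0\le\ell_{d(y)}(x-y)\le\gamma\log\Big(2+\frac{2|x-z|}r\Big)+\gamma\log^+\frac r{|x-y|}.\]
Together with \eqref{poinc} for $h_y$, this gives $\int\omega_{z,r}|G(\cdot,y)|\le C$, uniformly in $y$ and $z$. By \eqref{local}, for $|x-z|<r/2$,
\[ G(x,y)=\ell_r(x-y)+\big(\varphi_r*G(\cdot,y)\big)(x).\]
The $x$-derivatives of order $j\ge0$ of the last term are bounded by $C_jr^{-j}$ and are continuous in $(x,y)$. Since $\ell_r-\gamma\log^+(r/|\cdot|)$ is bounded, we get \eqref{g1}. Since $\ell_r-\Gamma=\gamma\log r-((1-\chi)\Gamma)(\cdot/r)$, we get \eqref{g2} and the continuity. Finally, the solution operator is self-adjoint, so \eqref{rep} shows that $G$ is symmetric.
\end{proof}

The next lemma replaces the Pohozaev identity at the boundary. Obtaining a Pohozaev inequality from a one-sided deformation is a known device; see Ros-Oton--Serra \cite{rs} for dilations of star-shaped domains. Let
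\[ D=\{x=(x',x_n):x_n>P(x')\},\qquad P\mbox{ $K$-Lipschitz on }\R^{n-1},\quad P(0)=0,\]
and let $\cE_0(D)$ be the set of $w\in\cE$ that vanish a.e.\ outside $D$.

\begin{lemma}\label{poho}
Let $N\ge1$, let $\xi_1,\dots,\xi_N\in D$, and let $r>0$ be such that the balls $B_r(\xi_i)$ are disjoint and contained in $D$. Suppose that
\[ A\Psi=\sum_i\delta_{\xi_i}\ \mbox{ in }D,\qquad \Psi-\sum_i\ell_r(\cdot-\xi_i)\in\cE_0(D).\]
Then the vectors $F_i:=\nabla\big(\Psi-\Gamma(\cdot-\xi_i)\big)(\xi_i)$ do not all vanish.
\end{lemma}

\begin{proof}
Put $\ell^*:=\sum_i\ell_r(\cdot-\xi_i)$, $\varphi^*:=\sum_i\varphi_r(\cdot-\xi_i)$ and $h:=\Psi-\ell^*$. Then $Ah=\varphi^*$ in $D$, $h$ is smooth in $D$, and $F_i=\nabla h(\xi_i)$.

\smallskip\noindent{\it Step 1. We have}
\begin{equation}\label{weak}
\langle h,w\rangle=\int\varphi^*w\qquad\mbox{for all }w\in\cE_0(D).
\end{equation}
This is known for $w\in C_c^\infty(D)$. It follows for compactly supported $w$ by translating upwards and mollifying.

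For general $w$, we check that $\|\chi(\cdot/T)w\|\le C\|w\|$ with $C=C(n,K)$. By scaling we may take $T=1$. Choose $\psi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,n$. By Fourier transform, $\|w-\psi*w\|_{H^{n/2}}\le C\|w\|$. By \eqref{poinc}, $\|\psi*w\|_{C^n(B_1)}\le C\|w\|$. Hence $\|\chi w\|\le C\|w\|$. As $T\to\infty$, the functions $\chi(\cdot/T)w$ converge to $w$ in $\cL$, and thus also weakly in $\cE$. This gives \eqref{weak}.

\smallskip\noindent{\it Step 2. Let $Y_T(x):=\chi(x/T)x$. The form $Q_T(w):=-2\langle w,Y_T\cdot\nabla w\rangle$, defined on $C_c^\infty(\R^n)$, extends continuously to $\cE$, and $Q_T(h)\to0$ as $T\to\infty$.}

We claim that $|Q_T(w)|\le C\|w\|^2$ with $C$ independent of $T$. By scaling we may take $T=1$. Writing the form in Fourier variables and symmetrizing, we find
\[ |Q_1(w)|\le C\iint J(\zeta,\theta)\,|\zeta|^{n/2}|\hat w(\zeta)|\,|\theta|^{n/2}|\hat w(\theta)|\,d\zeta\,d\theta,\]
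where
\[ J(\zeta,\theta):=|\hat Y_1(\zeta-\theta)|\,\frac{\big||\zeta|^n\theta-|\theta|^n\zeta\big|}{|\zeta|^{n/2}|\theta|^{n/2}}.\]
Where $|\theta|/2\le|\zeta|\le2|\theta|$, we have $J\le C|\zeta-\theta||\hat Y_1(\zeta-\theta)|$, an integrable convolution kernel. Where $2|\theta|\le|\zeta|$, we have $J\le C(1+|\zeta|)^{-2n}|\zeta|^{n/2}|\theta|^{1-n/2}$, which is square integrable on that region. The third region is symmetric to the second. So $J$ defines a bounded operator on $L^2$, and the claim follows.

If $w\in C_c^\infty(B_{T/4})$, then $Q_T(w)=-2\langle w,x\cdot\nabla w\rangle=0$ by dilation invariance. Density and the uniform bound now give $Q_T(h)\to0$.

\smallskip\noindent{\it Step 3. Choose $c_T>0$ so large that $X:=Y_T+c_Te_n$ satisfies $X_n\ge K|X'|$ everywhere. Then}
\begin{equation}\label{ineq}
Q_T(h)\ge-2\int\varphi^*X\cdot\nabla h.
\end{equation}
Let $\tau_t$ be the flow of $X$ and write $w_t:=w\circ\tau_{-t}$. For $w\in C_c^\infty(\R^n)$, translation invariance gives
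\[ \frac d{dt}\|w_t\|^2=-2\langle w_t,X\cdot\nabla w_t\rangle=Q_T(w_t).\]
Hence $\|w_t\|\le e^{C|t|}\|w\|$. By density, $t\mapsto h_t$ is continuous in $\cE$ and $\|h_t\|^2-\|h\|^2=\int_0^tQ_T(h_s)\,ds$.

The function $x_n-P(x')$ is nondecreasing along the flow. So for $t\ge0$ we have $\tau_t(D)\subset D$ and $h_t\in\cE_0(D)$. By \eqref{weak},
\[ \int_0^tQ_T(h_s)\,ds\ge2\langle h,h_t-h\rangle=2\int\varphi^*(h_t-h).\]
Since $\nabla h\in L^n$, we have $(h_t-h)/t\to-X\cdot\nabla h$ in $L^n$. Dividing by $t$ and letting $t\downarrow0$ gives \eqref{ineq}.

\smallskip\noindent{\it Step 4. For $Z(x)=a+bx$ with $a\in\R^n$ and $b\in\R$,}
\begin{equation}\label{affine}
\int\varphi^*Z\cdot\nabla h=\sum_iZ(\xi_i)\cdot F_i-\frac{b\gamma N}2.
\end{equation}
Test functions satisfy $A(Z\cdot\nabla\psi)=\dv(ZA\psi)$. Hence $g:=Z\cdot\nabla h$, which lies in $\cL$ by H\"older's inequality, solves $Ag=\dv(Z\varphi^*)$ in $D$. Apply \eqref{local} to $g$ at each $\xi_i$ and sum. This gives
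\[ \int\varphi^*g=\sum_iZ(\xi_i)\cdot F_i+\int\varphi^*Z\cdot\nabla\ell^*.\]
By \eqref{ell}, we have $\nabla\ell^*=\sum_j\nabla\Gamma(\cdot-\xi_j)-\nabla\Gamma*\varphi^*$ and $(\nabla\Gamma*\varphi^*)(\xi_j)=\sum_{i\ne j}\nabla\Gamma(\xi_j-\xi_i)$. We also have $\int\varphi^*=N$ and
\begin{equation}\label{sym}
(Z(x)-Z(y))\cdot\nabla\Gamma(x-y)=-b\gamma.
\end{equation}
Since $\nabla\Gamma$ is odd, it follows that $\int\varphi^*Z\cdot(\nabla\Gamma*\varphi^*)=-b\gamma N^2/2$ and
\begin{align*}
\sum_j\int\varphi^*Z\cdot\nabla\Gamma(\cdot-\xi_j)&=-b\gamma N^2-\sum_jZ(\xi_j)\cdot(\nabla\Gamma*\varphi^*)(\xi_j)\\
&=-b\gamma N^2+\frac{b\gamma N(N-1)}2.
\end{align*}
Subtracting, $\int\varphi^*Z\cdot\nabla\ell^*=-b\gamma N/2$. This proves \eqref{affine}.

\smallskip Suppose now that every $F_i$ vanishes. By \eqref{affine}, $\int\varphi^*\partial_nh=0$, so the constant $c_T$ drops out of \eqref{ineq}. Letting $T\to\infty$ and using Step 2, we obtain
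\[ 0\ge-2\int\varphi^*x\cdot\nabla h=\gamma N,\]
which is false.
\end{proof}

The last lemma is due to Xu \cite{xu}. See also Lin \cite{lin} for $n=4$ and Hyder \cite{hyder} for odd $n$.

\begin{lemma}\label{class}
The functions $W\in C^1(\R^n)$ with $e^W\in L^1(\R^n)$ and
\[ W(x)=W(0)+\gamma\int_{\R^n}\log\frac{|y|}{|x-y|}\,e^{W(y)}dy\]
are exactly
\[ W_{\ep,\xi}(x):=\log\frac{n!\,(2\ep)^n}{(\ep^2+|x-\xi|^2)^n},\qquad\ep>0,\ \xi\in\R^n.\]
They satisfy $\int e^W=\Lambda$.
\end{lemma}

\section{Proof of Theorem \ref{main}}
Set $v_k:=u_k+\log\lambda_k$ and $f_k:=V_ke^{v_k}$ in $\Om$, and $f_k:=0$ outside $\Om$. By \eqref{hyp}, $\int_\Om e^{v_k}\le C$ and $\rho_k=\int f_k\le C$. By Trudinger's inequality, $f_k\in L^2$. Hence $u_k=\cG[f_k]$, and by Lemma \ref{green} each $u_k$ is bounded and of class $C^1$ in $\Om$. We split the argument into nine claims.

\claim{1} Uniformly for $x\in\Om$,
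\begin{align}
u_k(x)&=\gamma\int\log^+\frac{d(x)}{|x-y|}\,f_k(y)\,dy+O(1),\label{u}\\
\nabla u_k(x)&=(\nabla\Gamma*f_k)(x)+O(1/d(x)).\label{du}
\end{align}
Moreover $u_k\ge-C$ and $\lambda_k\le C$.

\begin{proof}
Integrate \eqref{g1} and \eqref{g2} against $f_k$. Since $f_k\ge0$, \eqref{u} gives $u_k\ge-C$. Then $\lambda_k\le C$ by \eqref{hyp}.
\end{proof}

The next two claims select the bubbles. The procedure is that of \cite{dr,rw}, with the distance to the boundary included in the weight.

\claim{2} Let $y_k\in\Om$, $\mu_k:=e^{-v_k(y_k)/n}$ and $U_k(x):=v_k(y_k+\mu_kx)-v_k(y_k)$. Suppose that $d(y_k)/\mu_k\to\infty$ and that $U_k\le o(1)$ locally uniformly. Then $V_k(y_k)\to V_*>0$ and $U_k\to U:=-n\log(1+c|x|^2)$ locally uniformly, where $c>0$ and $V_*\int e^U=\Lambda$.

\begin{proof}
Note that $\mu_k\to0$. Let $V_*:=\lim V_k(y_k)\ge0$ and $\tilde f_k(x):=\mu_k^nf_k(y_k+\mu_kx)$. The $\tilde f_k$ are bounded in $L^1(\R^n)$ and locally uniformly bounded. By \eqref{du}, $\nabla U_k=\nabla\Gamma*\tilde f_k+o(1)$ locally uniformly. So $U_k\to U$ and $\tilde f_k\to V_*e^U$ locally uniformly, with $U\le U(0)=0$ and $e^U\in L^1$.

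Since $\nabla\Gamma$ tends to zero at infinity, we may pass to the limit and get $\nabla U=V_*\nabla\Gamma*e^U$. If $V_*=0$, then $U\equiv0$, contradicting $e^U\in L^1$. So $V_*>0$. Integrating from $0$ to $x$, we see that Lemma \ref{class} applies to $U+\log V_*$.
\end{proof}

\claim{3} There are $m\ge1$ sequences $x_{k,1},\dots,x_{k,m}$ satisfying the assumptions of Claim 2, with scales $\mu_{k,i}$, such that $|x_{k,i}-x_{k,j}|/\mu_{k,i}\to\infty$ for $i\ne j$ and
\begin{equation}\label{weakest}
\kappa_k^ne^{v_k}\le C\ \mbox{ in }\Om,\qquad\kappa_k(x):=\min\{d(x),|x-x_{k,1}|,\dots,|x-x_{k,m}|\}.
\end{equation}
Wherever $\kappa_k(x)>0$,
\begin{equation}\label{trunc}
u_k(x)=\gamma\int\log^+\frac{d(x)}{\max\{\kappa_k(x),|x-y|\}}\,f_k(y)\,dy+O(1).
\end{equation}

\begin{proof}
Start with $m=0$ and $\kappa_k=d$. Suppose that $m$ sequences have been found and that \eqref{weakest} fails. The function $\kappa_k^ne^{v_k}$ is continuous and tends to zero at $\partial\Om$. Let $y_k$ be a maximum point and $\mu_k:=e^{-v_k(y_k)/n}$, so that $\kappa_k(y_k)/\mu_k\to\infty$. As $\kappa_k$ is $1$-Lipschitz, $\kappa_k(y_k+\mu_kx)/\kappa_k(y_k)\to1$ locally uniformly. By maximality, $y_k$ satisfies the assumptions of Claim 2.

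Clearly $|y_k-x_{k,i}|/\mu_k\to\infty$. Also $|y_k-x_{k,i}|/\mu_{k,i}\to\infty$, since otherwise Claim 2 at $x_{k,i}$ would bound $|y_k-x_{k,i}|^ne^{v_k(y_k)}$. So we may add $x_{k,m+1}:=y_k$. For fixed $T$ the balls $B_{T\mu_{k,i}}(x_{k,i})$ are eventually disjoint, and
\begin{equation}\label{mass}
\lim_{T\to\infty}\lim_{k\to\infty}\int_{B_{T\mu_{k,i}}(x_{k,i})}f_k=\Lambda.
\end{equation}
Since $\rho_k\le C$, the process stops.

The kernels in \eqref{u} and \eqref{trunc} differ by $\log^+(\kappa_k(x)/|x-y|)$. By \eqref{weakest}, $f_k\le C\kappa_k(x)^{-n}$ on $B_{\kappa_k(x)/2}(x)$, so this difference contributes $O(1)$. This proves \eqref{trunc}. If $m=0$, then \eqref{trunc} gives $u_k=O(1)$, which is excluded.
\end{proof}

From here until the end of Claim 8 we mostly omit the index $k$; in particular $x_i$ stands for $x_{k,i}$. Put
\[ d_i:=d(x_i),\qquad r_i:=\tfrac12\min\Big\{d_i,\ \min_{j\ne i}|x_i-x_j|\Big\},\qquad M_i(t):=\int_{B_t(x_i)}f,\]
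\[ \Om_i:=\Big\{x:|x-x_i|=\min_j|x-x_j|\le d_i/2\Big\}\supset\overline{B_{r_i}(x_i)}.\]
By Claim 3, $\mu_i/r_i\to0$.

\claim{4} For $x\in\Om_i$ and $s:=|x-x_i|$,
\begin{align}
v(x)&=-n\log\mu_i-\gamma\int_{\mu_i}^sM_i(t)\frac{dt}t+O(1)\qquad\mbox{if }s\ge\mu_i,\label{radial}\\
e^{v(x)}&\le C\mu_i^{-n}(1+s/\mu_i)^{\frac12-2n}.\label{decay}
\end{align}
On $\Om\setminus\bigcup_i\Om_i$ we have $e^v\le C\lambda$. Consequently $M_i(r_i)\to\Lambda$ and
\begin{equation}\label{total}
\rho=m\Lambda+O(\lambda)+o(1).
\end{equation}

\begin{proof}
Let $x\in\Om_i$ with $s>0$. Then $\kappa(x)=s$ and $d(x)\asymp d_i$, while $\max\{s,|x-y|\}\asymp\max\{s,|x_i-y|\}$ for all $y$. So \eqref{trunc} and Fubini's theorem give
\[ u(x)=\gamma\int_s^{d_i}M_i(t)\frac{dt}t+O(1).\]
Subtract the same formula at a point at distance $\mu_i$ from $x_i$, where $v=-n\log\mu_i+O(1)$ by Claim 2. This gives \eqref{radial}. By \eqref{mass} and $\gamma\Lambda=2n$, there is a fixed $T$ such that $\gamma M_i(t)\ge2n-\frac12$ for $t\ge T\mu_i$. Then \eqref{decay} follows from \eqref{radial} for $s\ge T\mu_i$, and from Claim 2 for $s\le T\mu_i$.

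If $x\in\Om$ lies in no $\Om_i$, the nearest $x_i$ satisfies $|x-x_i|>d_i/2$. Then $d(x)\le3\kappa(x)$, and \eqref{trunc} gives $u(x)=O(1)$. The last assertions follow by integrating these bounds and using \eqref{mass}.
\end{proof}

Let $\eta_i:=\chi((\cdot-x_i)/r_i)$ and $q_i:=u-\Gamma*(\eta_if)$. The vector $\nabla q_i(x_i)$ is the force exerted on the $i$-th bubble by the boundary and the remaining mass. We estimate it by the integral form of the Pohozaev identity (compare \cite{xu,dhms}), with $V$ frozen at $x_i$.

\claim{5} We have $|\nabla q_i|\le C/r_i$ on $B_{r_i/2}(x_i)$ and $|\nabla^2q_i|\le C/r_i^2$ on $B_{r_i/8}(x_i)$. Moreover,
\begin{align}
r_i|\nabla q_i(x_i)|&\le C\Big(\frac{\mu_i}{r_i}+\frac{r_i\,\sigma(\mu_i)}{\mu_i}\Big),\label{force}\\
|M_i(t)-\Lambda|&\le C\Big(\sigma(\mu_i)+\frac{\mu_i}t\Big)\qquad(\mu_i\le t\le r_i).\label{mass2}
\end{align}

\begin{proof}
We omit the index $i$ and take $x_i=0$. Since $n\ge2$, \eqref{decay} gives
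\begin{equation}\label{moment}
\int_{B_r}\Big(1+\frac{|x|}\mu\Big)e^v\le C,\qquad\mbox{hence}\qquad\int_{B_r\setminus B_t}e^v\le\frac{C\mu}t.
\end{equation}
It also gives $f(y)\le C(\mu+|y|)^{-n}$ on $B_r$. For $x\in B_{r/2}$, split the integral in \eqref{du} at $|x-y|=(\mu+|x|)/2$. We find $|\nabla u(x)|\le C/(\mu+|x|)$. Next,
\begin{equation}\label{dq}
\nabla q(x)=\int\nabla\Gamma(x-y)(1-\eta(y))f(y)\,dy+\int_\Om\nabla_xR(x,y)f(y)\,dy.
\end{equation}
The function $(1-\eta)f$ vanishes on $B_{r/4}$ and is at most $Cr^{-n}$ on $B_r$. With \eqref{g2}, this yields the bounds on $\nabla q$ and $\nabla^2q$. In particular $|\nabla q(x)-\nabla q(0)|\le C|x|/r^2$ on $B_{r/2}$. Finally, cutting the segment $[0,x]$ into pieces of length at most $\mu$ gives $|V(x)-V(0)|\le(1+|x|/\mu)\sigma(\mu)$.

Let $M:=\int\eta f$, so that $M\to\Lambda$, and let $Z=a+bx$. We compute $\int\eta f\,Z\cdot\nabla u$ in two ways. On the left we insert $u=\Gamma*(\eta f)+q$ and use \eqref{sym}. On the right we use $e^v\nabla u=\nabla e^v$. The result is
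\begin{equation}\label{P}
-\frac{b\gamma}2M^2+\int\eta f\,Z\cdot\nabla q=-V(0)\int e^v\dv(\eta Z)+\int\eta\,(V-V(0))e^vZ\cdot\nabla u.
\end{equation}
For constant $Z$, the preceding estimates turn \eqref{P} into
\[ M\nabla q(0)=O(\mu/r^2)+O(\sigma(\mu)/\mu),\]
which is \eqref{force}. For $Z=x$, they give
\[ -\frac\gamma2M^2=-nM+O(\sigma(\mu)+\mu/r).\]
So $M=\Lambda+O(\sigma(\mu)+\mu/r)$, and \eqref{mass2} follows from \eqref{moment}.
\end{proof}

The exponent $1/2$ comes from the next claim.

\claim{6} On $\overline{B_{r_i}(x_i)}$,
\begin{equation}\label{profile}
v(x)=n\log\frac{\mu_i}{\mu_i^2+|x-x_i|^2}+O(1).
\end{equation}
In particular, $\lambda^{1/n}r_i^2\le C\mu_i$.

\begin{proof}
For $|x-x_i|\le\mu_i$ use Claim 2. Otherwise insert \eqref{mass2} in \eqref{radial}, noting that $\sigma(\mu_i)\log(r_i/\mu_i)\to0$. This proves \eqref{profile}. On $\partial B_{r_i}(x_i)$, the bound $u\ge-C$ then gives $\log\lambda\le n\log(\mu_i/r_i^2)+C$.
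\end{proof}

We may assume that each $r_i$ has a limit as $k\to\infty$.

\claim{7} Suppose that $r_i\sigma(\mu_i)/\mu_i\to0$ for every $i$ such that $r_i\to0$. Then no $r_i$ tends to zero.

\begin{proof}
Assume that $\delta:=\min_ir_i=r_1\to0$. Let $I$ be the set of $i$ with $|x_i-x_1|=O(\delta)$. We may suppose that $|x_j-x_1|/\delta\to\infty$ for $j\notin I$. For $i\in I$ we have $r_i\asymp\delta$, so \eqref{force} gives
\begin{equation}\label{balance}
\delta\,\nabla q_i(x_i)\to0\qquad(i\in I).
\end{equation}
If $d_1/\delta\to\infty$, put $z_k:=x_1$. If $d_1=O(\delta)$, let $z_k\in\partial\Om$ be a point nearest to $x_1$. The limits $\xi_i:=\lim(x_i-z_k)/\delta$, $i\in I$, are distinct, by the choice of $\delta$. Set
\[ \tilde u_k(x):=u_k(z_k+\delta x),\qquad\tilde f_k(x):=\delta^nf_k(z_k+\delta x).\]
We have $\lambda\delta^n\to0$, and $\mu_i/\delta\to0$ for $i\in I$. For $j\notin I$ and fixed $T$, the distance from $x_j$ to $B_{T\delta}(z_k)$ is eventually at least $|x_j-x_1|/2$, which is much larger than $\mu_j$. So Claim 4 and \eqref{mass} give
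\begin{equation}\label{vague}
\tilde f_k\rightharpoonup\Lambda\sum_{i\in I}\delta_{\xi_i}
\end{equation}
against continuous functions that vanish at infinity.

\smallskip\noindent{\it Case 1: $d_1/\delta\to\infty$.} By the definition of $r_1$, the set $I$ has $N\ge2$ elements. Passing to the limit in \eqref{dq} by means of \eqref{g2} and \eqref{vague}, we deduce from \eqref{balance} that $\sum_{j\in I\setminus\{i\}}\nabla\Gamma(\xi_i-\xi_j)=0$ for each $i\in I$. Take the scalar product with $\xi_i$ and sum. By \eqref{sym} we get $-\gamma N(N-1)/2=0$, a contradiction.

\smallskip\noindent{\it Case 2: $d_1=O(\delta)$.} Let $\tilde\Om_k:=(\Om-z_k)/\delta$. After a fixed rotation, $\tilde\Om_k$ coincides in $B_{c/\delta}$ with the region above the graph of a $K$-Lipschitz function $P_k$ with $P_k(0)=0$. We may assume that $P_k\to P$ locally uniformly. Let $D$ be the region above the graph of $P$. The distance $\tilde d_k$ to the complement of $\tilde\Om_k$ converges locally uniformly to the distance $d_D$ to the complement of $D$. Since $d_i\ge2\delta$, we have $\xi_i\in D$.

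By \eqref{g0}, $\tilde u_k=a_k+h_k$, where
\[ a_k=\int\ell_{\tilde d_k(y)}(\cdot-y)\tilde f_k(y)\,dy,\qquad\|h_k\|\le C,\qquad h_k=0\mbox{ outside }\tilde\Om_k.\]
The mean of $|h_k|$ on $B_{2^j}$ is at most $C(1+j)$, and $\|\nabla h_k\|_{L^n}\le C$. So by Rellich's theorem $h_k$ converges in $\cL$, and the limit belongs to $\cE_0(D)$.

With the convention $\ell_0:=0$, the map $(y,r)\mapsto\ell_r(\cdot-y)$ is continuous from $\R^n\times[0,\infty)$ to $\cL$. As $\tilde d_k(y)\le|y|$, the $\cL$-norm of $\ell_{\tilde d_k(y)}(\cdot-y)$ is at most $C(1+|y|)^{-n}$. By \eqref{vague}, $a_k\to\Lambda\sum_{i\in I}\ell_{d_D(\xi_i)}(\cdot-\xi_i)$ in $\cL$.

Therefore $\tilde u_k\to\Lambda\Psi$ in $\cL$, and $A\Psi=\sum_{i\in I}\delta_{\xi_i}$ in $D$. Since $\ell_r-\ell_{r'}\in C_c^\infty$ for all $r,r'>0$, the function $\Psi$ satisfies the assumptions of Lemma \ref{poho}.

For $i\in I$, the fields $x\mapsto\delta\,\nabla q_i(z_k+\delta x)$ converge to $\Lambda\nabla(\Psi-\Gamma(\cdot-\xi_i))$ in the sense of distributions. By Claim 5 they are bounded in $C^1$ on a fixed ball around $\xi_i$, so the convergence is uniform there. Now \eqref{balance} says that $F_i=0$ for all $i\in I$. This contradicts Lemma \ref{poho}.
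\end{proof}

\claim{8} Assertion (a) holds.

\begin{proof}
Suppose that $\lambda\ge c>0$. By Claim 6, $r_i\le C\mu_i^{1/2}\to0$ for every $i$, and
\[ \frac{r_i\,\sigma(\mu_i)}{\mu_i}\le C\,\frac{\sigma(\mu_i)}{\mu_i^{1/2}}\to0.\]
This contradicts Claim 7. So $\lambda_k\to0$, and $\rho_k\to m\Lambda$ by \eqref{total}.
\end{proof}

\claim{9} Assertions (b) and (c) hold.

\begin{proof}
If $\sigma(t)\le Ct$, the assumption of Claim 7 is automatic. So $r_{k,i}\ge c$, and the limits $x_i:=\lim_kx_{k,i}$ are $m$ distinct points of $\Om$. Outside the open balls $B_{r_{k,i}}(x_{k,i})$ we have $\kappa_k\ge cd$, so $u_k=O(1)$ by \eqref{trunc}. Comparing with \eqref{profile} on the boundary of each ball gives $\mu_{k,i}^n\asymp\lambda_k$. Estimate \eqref{sharp} follows.

In particular $f_k\rightharpoonup\Lambda\sum_i\delta_{x_i}$, and $f_k\to0$ uniformly away from $S$. By \eqref{g1}, $\int_\Om|G(x,y)|\,dy\le C$. By symmetry and \eqref{g2}, $G(x,\cdot)$ is Lipschitz near $S$, uniformly for $x\in\Om$ outside a neighborhood of $S$. So $u_k=\cG[f_k]\to\Lambda\sum_iG(\cdot,x_i)$ uniformly for such $x$. The convergence in $C^{n-1}_{loc}(\Om\setminus S)$ follows by differentiating under the integral, since $\nabla^j\Gamma$ is locally integrable for $j<n$. This proves (b).

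For (c), Claim 2 gives $V(x_i)>0$. The computation behind \eqref{P}, with $Z$ constant and $V_k$ not frozen, gives
\[ \int\eta_if_k\nabla q_i=\int\eta_iV_k\nabla e^{v_k}=-\int\eta_ie^{v_k}\nabla V_k-\int f_k\nabla\eta_i.\]
By Claim 2 and \eqref{decay}, the right-hand side tends to $-\Lambda\nabla V(x_i)/V(x_i)$. By Claim 5 and \eqref{dq}, the left-hand side tends to
\[ \Lambda^2\Big(\nabla_xR(x_i,x_i)+\sum_{j\ne i}\nabla_xG(x_i,x_j)\Big).\]
This is \eqref{id}.
\end{proof}

\noindent Claims 8 and 9 together give Theorem \ref{main}.

\section{Proof of Theorem \ref{main2}}
We start from the usual projected bubble and read off the weight from the equation. Let $\xi\in B$, $d:=1-|\xi|$ and $0<\ep\le d$. Put
\[ W:=W_{\ep,\xi},\qquad w:=\cG[e^W],\qquad\lambda:=e^{W(\xi)-w(\xi)},\qquad E:=\lambda e^w-e^W,\]
\[ u:=\cG[\lambda e^w]=w+\cG[E],\qquad V:=e^{-\cG[E]}.\]
Then $Au=\lambda e^w=\lambda Ve^u$ in $B$. So $u$ solves \eqref{eq} with $\rho=\int_B\lambda e^w$, and it remains to estimate $V$ and $\rho$. The constants below do not depend on $\ep$ and $\xi$.

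By \eqref{g1}, $w(\xi)=2n\log(d/\ep)+O(1)$. Since $W(\xi)=-n\log\ep+O(1)$,
\begin{equation}\label{lam}
\lambda\asymp(\ep/d^2)^n.
\end{equation}
Let $x\in B$ and $s:=|x-\xi|$. By Lemma \ref{class}, $\nabla W=\nabla\Gamma*e^W$. If $s\le d/2$, then \eqref{g2} gives
\[ \nabla(w-W)(x)=\int_B\nabla_xR(x,y)e^{W(y)}dy-\int_{\R^n\setminus B}\nabla\Gamma(x-y)e^{W(y)}dy=O(1/d).\]
If $s\ge d/2$, then $d(x)\le3s$ and $e^W\le Cs^{-n}$ on $B_{s/2}(x)$, so $w(x)=O(1)$ by \eqref{g1}. In that region also $e^W\le C\lambda$, by \eqref{lam}. Hence
\begin{equation}\label{E}
|E|\le C\frac sd\,e^W\quad(s\le d/2),\qquad|E|\le C\lambda\quad(s\ge d/2).
\end{equation}
With $p:=n/(n-\beta)$, it follows that
\begin{equation}\label{Ep}
\|E\|_{L^p(B)}\le C\Big(\lambda+\frac{\ep^{1-\beta}}d\Big).
\end{equation}

On the ball we have Boggio's formula (see \cite{boggio} for even $n$, and \cite{dg,ajs} for odd $n$):
\[ G(x,y)=\gamma\int_1^{\frac{[x,y]}{|x-y|}}(1-t^{-2})^{\frac n2-1}\frac{dt}t,\qquad[x,y]^2:=1-2x\cdot y+|x|^2|y|^2.\]
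Since $[x,y]\ge|x-y|$ and $|\nabla_x[x,y]|\le1$, we get $|\nabla_xG(x,y)|\le2\gamma/|x-y|$. The Hardy--Littlewood--Sobolev inequality then bounds $\nabla\cG[E]$ in $L^{n/(1-\beta)}(B)$ by $C\|E\|_{L^p}$. With \eqref{g1} and Morrey's inequality,
\begin{equation}\label{holder}
\|\cG[E]\|_{C^{0,\beta}(\overline B)}\le C\|E\|_{L^p(B)}.
\end{equation}

Now let $\xi=\xi_k\to\xi_0$. If $\beta>1/2$, take $\ep=d^{1/(1-\beta)}$; then $\lambda\to0$ by \eqref{lam}. If $\beta=1/2$, note that $\lambda$ is continuous in $\ep$. By \eqref{lam}, for small $d$ there is $\ep\asymp d^2$ for which $\lambda$ takes the prescribed value. In both cases \eqref{Ep} and \eqref{holder} show that $\log V$ is bounded in $C^{0,\beta}(\overline B)$. In particular $u(\xi)=w(\xi)+O(1)\to+\infty$.

By \eqref{E},
\[ \int_{B_{d/2}(\xi)}\lambda e^w=\int_{B_{d/2}(\xi)}e^W+O(\ep/d)\to\Lambda.\]
Outside $B_{d/2}(\xi)$ the function $w$ is uniformly bounded. It tends to zero at each $x\in B$, because $e^W\to0$ uniformly away from $\xi_0$ and $G(x,y)\to0$ as $y\to\xi_0$. By dominated convergence,
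\[ \lambda_kV_ke^{u_k}\rightharpoonup\Lambda\delta_{\xi_0}+\Big(\lim_k\lambda_k\Big)\,dx\qquad\mbox{on }\overline B.\]
This gives (a) and (b), and completes the proof of Theorem \ref{main2}. \qed

\end{document}
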